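\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bPi}{\boldsymbol{\Pi}^{0}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}^{0}}
\newcommand{\OK}{\mathcal{O}_{K}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Ch}{\mathrm{Ch}}

\begin{document}
\title{Borel classes of non-Archimedean operator ranges via shifts on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Lupini's classification of the
Borel complexity classes of operator ranges in separable Banach and Fr\'echet
spaces over a Polish non-Archimedean non-trivially valued field. The
restrictions on the classes come from a direct Baire category argument. Each
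class in the Banach list is attained by an explicit operator on $c_{0}$: a
scalar minus the backward shift of a well-founded tree.
\end{abstract}

\setcounter{tocdepth}{1}

\maketitle
\tableofcontents

\section{Introduction}

The image of a continuous linear map between separable Fr\'echet spaces need
not be closed, but it is always Borel. One can therefore ask which levels of
the Borel hierarchy such \emph{operator ranges} occupy. Over the real or
complex numbers, Saint Raymond \cite{SR} showed that these levels are
unbounded. Banakh, Dobrowolski, and Plichko \cite{BDP} took the study further,
and the full list of classes is given by Lupini in \cite{L-classes}.

Over a \emph{non-Archimedean} field only multiplicative classes survive. This
is the content of the following theorem of Lupini \cite[Theorem 1.1]{L-ranges},
of which we give a simpler proof.

\begin{theorem}
\label{Theorem:main}
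Fix a Polish non-Archimedean non-trivially valued field $K$.

\begin{enumerate}
\item Every non-closed range of a continuous linear map between separable
Banach spaces over $K$ has complexity class $\bPi_{1+\lambda+n+2}$ for some
$n<\omega$ and some $\lambda<\omega_{1}$ that is zero or a limit. All these
classes occur.

\item Every non-closed range of a continuous linear map between separable
Fr\'echet spaces over $K$ has either one of the classes in \textup{(1)}, or the
class $\bPi_{\lambda}$ for a nonzero limit $\lambda<\omega_{1}$. All these
classes occur.
\end{enumerate}
\end{theorem}

The classes in (1) are just the classes $\bPi_{\gamma+2}$ for
$1\leq\gamma<\omega_{1}$, and we will write them in this way.

The argument in \cite{L-ranges} goes through the \emph{phantom length} of the
cokernel. To restrict this invariant and convert it into a Borel class, it
uses the classification of Polishable subgroups from \cite{L-classes}. That
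classification builds on work of Solecki \cite{Sol} and Farah and Solecki
\cite{FS}, and on the analysis of actions of the infinite symmetric group by
Hjorth, Kechris, and Louveau \cite{HKL}. The examples in \cite{L-ranges} come
from a transfinite scale of normed spaces, defined by iterated weighted limits
along a tree, whose phantom subspaces must all be identified.

The proof below uses none of these results. Its only inputs from descriptive
set theory are three textbook facts, listed in
Section~\ref{Section:complexity}. One statement,
Proposition~\ref{Proposition:rigidity}, excludes at once the additive classes,
the difference classes, and the classes $\bPi_{\lambda+1}$ for limit $\lambda$.
Potential complexity and fractional ordinals are thus not needed. The examples
require no new norms. If $0<|\pi|<1$ and $S$ is the tree of finite decreasing
sequences of ordinals starting at $\omega\gamma$, then the operator
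\begin{equation*}
T:c_{0}(S)\rightarrow c_{0}(S),\qquad
(Tz)(s)=\pi z(s)-\sum_{t\text{ child of }s}z(t),
\end{equation*}
has range of complexity class $\bPi_{\gamma+2}$. This is checked by two short
inductions in the domain of $T$.

Several ingredients are adapted from earlier work, and are proved here in the
form that we need. Up to a shift of the index, the groups $N^{\alpha}$ of
Section~\ref{Section:non-Archimedean} are the canonical approximations of Saint
Raymond \cite{SR} and Solecki \cite{Sol}. Lemmas~\ref{Lemma:upper}
and~\ref{Lemma:Vaught} are versions of known arguments relating such
approximations to Borel classes \cite{SR,FS,HKL,L-classes}, and the second uses
the transforms of Vaught \cite{Vau}. The rescaling step that ends the proof of
Proposition~\ref{Proposition:rigidity} comes from
\cite[Proposition 3.2]{L-ranges}, and we also follow \cite{L-ranges} in using
products at limit levels. The recursion in
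Proposition~\ref{Proposition:Banach} is that of the Ulm subgroups of an abelian
$p$-group. Lupini used Ulm subgroups to compute Borel classes in
$\mathrm{Ext}$ groups in \cite{L-torsion,L-torsion-free}, and the latter paper
has a similar criterion in terms of the first bounded Ulm subgroup. Finally,
the formula for $T$ is modeled on the presentation of Walker's $p$-groups
$P_{\beta}$ \cite{Wal}.

There are three further sections. Section~\ref{Section:complexity} fixes the
terminology and states the classical facts. Section~\ref{Section:non-Archimedean}
determines the class of an operator range from a single ordinal.
Section~\ref{Section:realization} computes this ordinal for the operators above
and deduces Theorem~\ref{Theorem:main}.

\section{Complexity classes\label{Section:complexity}}

Our reference for descriptive set theory is \cite{Kec}.

\subsection{The Borel hierarchy}

Let $X$ be a Polish space. The class $\bSigma_{1}(X)$ consists of the open
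sets, and $\bPi_{\alpha}(X)$ consists of the complements of the sets in
$\bSigma_{\alpha}(X)$. For $1<\alpha<\omega_{1}$, a set is in
$\bSigma_{\alpha}(X)$ if it is a countable union of sets from
$\bigcup_{1\leq\beta<\alpha}\bPi_{\beta}(X)$. A subset of $X$ has
\emph{complexity class} $\bPi_{\alpha}$ if it belongs to $\bPi_{\alpha}(X)$ and
not to $\bSigma_{\alpha}(X)$. In that case $\alpha$ is the least ordinal for
which it belongs to $\bPi_{\alpha}(X)$.

Below, $\alpha,\beta,\gamma,\lambda,\xi$ denote countable ordinals, and
$i,j,k,n$ range over $\omega=\{0,1,2,\ldots\}$.

\subsection{Classical facts}

We will use the following results.

\begin{itemize}
\item \emph{Baire category.} A nonempty Polish space is not meager in itself,
and each of its non-meager Borel subsets is comeager in some nonempty open set
\cite[8.4, 8.26, 11.5]{Kec}.

\item \emph{The Lusin--Souslin theorem.} A continuous injection between Polish
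spaces maps Borel sets to Borel sets \cite[15.1]{Kec}.

\item \emph{The open mapping theorem.} Two comparable Polish group topologies
on the same group are equal \cite[9.10, 15.2]{Kec}.
\end{itemize}

\section{Non-Archimedean operator ranges\label{Section:non-Archimedean}}

The basic notions of non-Archimedean functional analysis used here can be found
in \cite{Sch}.

\subsection{Banach and Fr\'echet spaces}

Let $K$ be a field that is complete and separable for a nontrivial
non-Archimedean absolute value. Put $\OK=\{a\in K:|a|\leq1\}$, and fix
$\pi\in K$ with $0<|\pi|<1$. A \emph{Fr\'echet space} is a complete metrizable
topological vector space over $K$ in which the open $\OK$-submodules form a
basis at zero. It is a \emph{Banach space} if its topology is given by a
non-Archimedean norm. We only consider separable Banach and Fr\'echet spaces.

Let $N$ be the range of a continuous linear map $T:Z\rightarrow X$ between
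Fr\'echet spaces. Identifying $N$ with $Z/\mathrm{Ker}(T)$ makes it a Fr\'echet
space, and a Banach space if $Z$ is one. We call this topology the
\emph{intrinsic topology} of $N$. The inclusion $N\rightarrow X$ is continuous,
so $N$ is Borel in $X$ by the Lusin--Souslin theorem. Unless another topology
is named, topological notions in $N$ refer to the intrinsic topology. Borel
classes always refer to the given topology of $X$.

\subsection{Iterated closures}

Fix $N\subseteq X$ as above. Choose decreasing bases at zero $(U_{k})$ for $X$
and $(V_{k})$ for $N$, consisting of open $\OK$-submodules and such that
$V_{k}\subseteq U_{k}$. Set $V_{k}^{0}:=U_{k}$. For $\alpha\geq1$ and
$A\subseteq X$, define recursively
\begin{equation}
A^{\alpha}:=\bigcap_{\beta<\alpha}\bigcap_{k}\,(A+V_{k}^{\beta}).
\label{eq:closure}
\end{equation}
Each $V_{k}^{\alpha}$ is an $\OK$-submodule containing $V_{k}$, and these
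modules decrease as $k$ or $\alpha$ increases. Hence, for $\alpha\geq1$, the
countably many modules $V_{k}^{\beta}$ with $\beta<\alpha$ form a basis at zero
for a metrizable group topology $\tau_{\alpha}$ on $(X,+)$. The topologies
$\tau_{\alpha}$ increase with $\alpha$, and $\tau_{1}$ is the given topology of
$X$. Formula \eqref{eq:closure} says that $A^{\alpha}$ is the
$\tau_{\alpha}$-closure of $A$. The inclusion $N\rightarrow(X,\tau_{\alpha})$
is continuous, because $V_{k}\subseteq V_{k}^{\beta}$.

\begin{lemma}
\label{Lemma:Polish}
Let $\alpha\geq1$. For every subgroup $H$ of $N$, the group
$(H^{\alpha},\tau_{\alpha})$ is Polish. Moreover, $N^{\alpha}=N$ if and only if
$\tau_{\alpha}$ induces the intrinsic topology on $N$.
\end{lemma}

\begin{proof}
We show by induction that $(X,\tau_{\alpha})$ is complete. This is given for
$\alpha=1$. Let $\alpha>1$, let $(x_{i})$ be $\tau_{\alpha}$-Cauchy, and let
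$x$ be its $\tau_{1}$-limit. For $1\leq\beta<\alpha$, the inductive hypothesis
gives $x_{i}\rightarrow x$ in $\tau_{\beta}$. The module $V_{k}^{\beta}$ is
$\tau_{\beta}$-closed and contains $x_{i}-x_{j}$ for all large $i,j$, so it
contains $x_{i}-x$ for all large $i$. Thus $x_{i}\rightarrow x$ in
$\tau_{\alpha}$.

It follows that $H^{\alpha}$ is complete. It has the separable dense subgroup
$H$, so it is Polish. If $N^{\alpha}=N$, the two topologies on $N$ agree by the
open mapping theorem. Conversely, if they agree, then $N$ is
$\tau_{\alpha}$-complete and hence $\tau_{\alpha}$-closed.
\end{proof}

\begin{lemma}
\label{Lemma:upper}
For $\alpha\geq1$ we have $N^{\alpha}\in\bPi_{\alpha+1}(X)$. If $\alpha$ is a
limit, then $N^{\alpha}\in\bPi_{\alpha}(X)$.
\end{lemma}

\begin{proof}
We prove this by induction, together with the assertion that every
$\tau_{\alpha}$-closed subset of $N^{\alpha}$ has the form $N^{\alpha}\cap P$
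with $P\in\bPi_{\alpha}(X)$. The case $\alpha=1$ is clear.

Let $\alpha>1$, and let $D$ be a countable dense subset of $N$. For
$1\leq\beta<\alpha$, write $V_{k}^{\beta}=N^{\beta}\cap P_{\beta,k}$ with
$P_{\beta,k}\in\bPi_{\beta}(X)$. Since $N^{\beta}$ is a group containing $D$,
\begin{equation*}
d+V_{k}^{\beta}=N^{\beta}\cap(d+P_{\beta,k})\qquad(d\in D).
\end{equation*}
Now $D$ is $\tau_{\alpha}$-dense in $N^{\alpha}$, and
$N^{\alpha}\subseteq N^{\beta}$. So the sets $N^{\alpha}\cap(d+P_{\beta,k})$
form a countable basis of $(N^{\alpha},\tau_{\alpha})$. Every open subset of
this space is therefore the trace of a set in $\bSigma_{\alpha}(X)$, which
proves the additional assertion. Furthermore,
\begin{equation*}
N^{\alpha}=D^{\alpha}=\bigcap_{1\leq\beta<\alpha}\bigcap_{k}\,
\bigl(N^{\beta}\cap(D+P_{\beta,k})\bigr).
\end{equation*}
Here $N^{\beta}\in\bPi_{\beta+1}(X)$ and
$D+P_{\beta,k}\in\bSigma_{\beta+1}(X)$, so their intersection is in
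$\bPi_{\beta+2}(X)$. It remains to note that $\beta+2\leq\alpha+1$, and that
$\beta+2<\alpha$ when $\alpha$ is a limit.
\end{proof}

\subsection{Rigidity}

For a Borel set $A\subseteq X$ and an open subgroup $V$ of $N$, consider the
Vaught transform
\begin{equation*}
A^{\ast V}:=\bigl\{x\in X:\{v\in V:x+v\in A\}\text{ is comeager in }V\bigr\}.
\end{equation*}
This set is invariant under translation by $V$. Suppose that
$X\setminus A=\bigcup_{j}C_{j}$ with each $C_{j}$ Borel. By Baire category,
$x\notin A^{\ast V}$ if and only if one of the sets
$\{v\in V:x+v\in C_{j}\}$ is comeager in a coset of some $V_{k}\subseteq V$. In
other words,
\begin{equation}
X\setminus A^{\ast V}=\bigcup_{j}\ \bigcup_{k:\,V_{k}\subseteq V}
(C_{j}^{\ast V_{k}}+V).
\label{eq:Vaught}
\end{equation}
As $V/V_{k}$ is countable, the right-hand side is a countable union of
translates of the sets $C_{j}^{\ast V_{k}}$.

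\begin{lemma}
\label{Lemma:Vaught}
Let $\alpha\geq1$, and let $V$ be an open subgroup of $N$.

\begin{enumerate}
\item If $A\in\bPi_{\alpha}(X)$, then $A^{\ast V}$ is closed in
$(X,\tau_{\alpha})$.

\item If $A\in\bPi_{\alpha+1}(X)$, then $A^{\ast V}$ is $G_{\delta}$ in
$(X,\tau_{\alpha})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $\alpha$, for all $V$ at once. If $A$ is closed, then
so is $A^{\ast V}=\bigcap_{v\in V}(A-v)$. If $\alpha>1$, take
$C_{j}\in\bPi_{\beta_{j}}(X)$ with $1\leq\beta_{j}<\alpha$ in
\eqref{eq:Vaught}. The set $C_{j}^{\ast V_{k}}$ is $\tau_{\beta_{j}}$-closed
and invariant under $V_{k}$. It is therefore invariant under the closure
$V_{k}^{\beta_{j}}$, and this makes it $\tau_{\alpha}$-open. By
\eqref{eq:Vaught}, $A^{\ast V}$ is $\tau_{\alpha}$-closed.

(2) Take $C_{j}\in\bPi_{\alpha}(X)$ in \eqref{eq:Vaught} and apply (1).
\end{proof}

\begin{proposition}
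\label{Proposition:rigidity}
Let $\alpha\geq1$. Suppose that some non-meager subset $A$ of $N$ belongs to
$\bPi_{\alpha+1}(X)$. Then $N^{\alpha}=N$.
\end{proposition}

\begin{proof}
Translating $A$ by an element of $N$, we may assume that it is comeager in some
$V=V_{k}$. Then $V\subseteq A^{\ast V}\subseteq N$. By
Lemma~\ref{Lemma:Vaught}, $G:=A^{\ast V}\cap V^{\alpha}$ is a dense
$G_{\delta}$ subset of the Polish group $(V^{\alpha},\tau_{\alpha})$. Thus $G$
meets $x+G$ for every $x\in V^{\alpha}$, and so
$V^{\alpha}\subseteq G-G\subseteq N$. Now $V^{\alpha}$ is an open subgroup of
$N$, so it is also Polish in the intrinsic topology. By the open mapping
theorem, $\tau_{\alpha}$ and the intrinsic topology agree on $V^{\alpha}$, and
in particular on $V$.

Since $\pi V$ is open in $N$, there is consequently a $\tau_{\alpha}$-open
$\OK$-submodule $L$ of $X$ with $L\cap V\subseteq\pi V$. We claim that
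$L\cap N\subseteq V$. Given $x\in L\cap N$, we have $\pi^{j}x\rightarrow0$ in
$N$, so there is a least $j\geq0$ with $\pi^{j}x\in V$. Then
$\pi^{j}x\in L\cap V\subseteq\pi V$, whence $\pi^{j-1}x\in V$. Minimality
forces $j=0$, which proves the claim.

Thus $V$ is an open subgroup of $N$ in both topologies. Since they agree on
$V$, they agree on $N$, and Lemma~\ref{Lemma:Polish} gives $N^{\alpha}=N$.
\end{proof}

\subsection{The class of a range}

Since $N$ is Borel in $X$, Proposition~\ref{Proposition:rigidity} applies to
$A=N$ for some $\alpha$. We can therefore define $\rho(N)$ to be the least
countable ordinal $\alpha\geq1$ with $N^{\alpha}=N$. Note that $\rho(N)=1$
exactly when $N$ is closed in $X$.

\begin{theorem}
\label{Theorem:class}
Suppose that $N$ is not closed in $X$. Its complexity class is
$\bPi_{\gamma+2}$ if $\rho(N)=\gamma+1$, and $\bPi_{\lambda}$ if $\rho(N)$ is a
limit ordinal $\lambda$.
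\end{theorem}

\begin{proof}
By Lemma~\ref{Lemma:upper}, $N$ belongs to the stated class. Suppose that it
also belongs to the dual class. In either case, $N$ is then a countable union
of sets $A_{j}\in\bPi_{\alpha_{j}+1}(X)$ with $1\leq\alpha_{j}<\rho(N)$. Some
$A_{j}$ is non-meager in $N$. Proposition~\ref{Proposition:rigidity} gives
$N^{\alpha_{j}}=N$, contrary to the minimality of $\rho(N)$.
\end{proof}

For Banach spaces, $\rho$ can be computed in the domain of the operator.

\begin{proposition}
\label{Proposition:Banach}
Let $T:Z\rightarrow X$ be an injective linear contraction between Banach
spaces, and let $B$ be the closed unit ball of $Z$. Define
\begin{equation*}
W_{0}:=\{z\in Z:\Vert Tz\Vert\leq1\},\qquad
W_{\alpha}:=\bigcap_{\beta<\alpha}\bigcap_{k}\,(B+\pi^{k}W_{\beta})
\quad(\alpha\geq1).
\end{equation*}
Then there is a least countable ordinal $\gamma$ such that $W_{\gamma}$ is
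bounded in $Z$, and $\rho(\Ran(T))=\gamma+1$.
\end{proposition}

\begin{proof}
Put $N=\Ran(T)$. Let $U_{0}$ be the closed unit ball of $X$, and take
$U_{k}=\pi^{k}U_{0}$ and $V_{k}=\pi^{k}T(B)$. Then
$V_{k}^{\alpha}=\pi^{k}V_{0}^{\alpha}$ for all $\alpha$ and $k$. Indeed, if
this holds below $\alpha\geq1$, then multiplication by $\pi$ is a homeomorphism
of $(X,\tau_{\alpha})$, and so it commutes with $\tau_{\alpha}$-closure. Since
\begin{equation*}
T^{-1}\bigl(T(B)+\pi^{k}V_{0}^{\beta}\bigr)=B+\pi^{k}T^{-1}(V_{0}^{\beta}),
\end{equation*}
formula \eqref{eq:closure} and induction give
$W_{\alpha}=T^{-1}(V_{0}^{\alpha})$. Hence the sets $T(\pi^{k}W_{\beta})$ with
$\beta<\alpha$ form a basis at zero for $(N,\tau_{\alpha})$. This topology is
the intrinsic one if and only if some $W_{\beta}$ with $\beta<\alpha$ is
bounded. Both assertions now follow from Lemma~\ref{Lemma:Polish} and the
definition of $\rho(N)$.
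\end{proof}

In algebraic terms, $W_{\alpha}/B$ is the $\alpha$-th Ulm submodule of the
torsion $\OK$-module $W_{0}/B$. This suggests taking for $T$ the matrix of
relations of a torsion module of prescribed Ulm length, as we do next.

\section{Realization\label{Section:realization}}

It remains to exhibit an operator for each class in
Theorem~\ref{Theorem:main}.

\subsection{Trees}

Fix $1\leq\gamma<\omega_{1}$. Let $S=S_{\gamma}$ be the countable set of finite
strictly decreasing sequences of ordinals whose first entry is the ordinal
product $\omega\gamma$. Its \emph{root} is the one-term sequence
$r=(\omega\gamma)$. For $s\in S$, let $\rk(s)$ be the last entry of $s$. Let
$\Ch(s)$ be the set of \emph{children} of $s$, obtained by appending one
ordinal smaller than $\rk(s)$. We will use the following property.

\begin{itemize}
\item[($\ast$)] If $\rk(s)\geq\omega\alpha$ and $\beta<\alpha$, then for every
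$k$ there is $t\in S$ that extends $s$ by exactly $k$ entries and has
$\rk(t)\geq\omega\beta$.
\end{itemize}
To see this, append the entries $\omega\beta+i$ for $i<k$ in decreasing order.

\subsection{Shifts}

Let $c_{0}(S)$ be the Banach space of functions $S\rightarrow K$ that tend to
zero at infinity, with the supremum norm and the unit vectors $e_{s}$. It is
separable because $K$ is. A series in $c_{0}(S)$ converges as soon as its terms
tend to zero, so the formulas
\begin{equation*}
Te_{r}=\pi e_{r},\qquad Te_{t}=\pi e_{t}-e_{s}\quad(t\in\Ch(s))
\end{equation*}
define a linear contraction $T=T_{\gamma}$ of $c_{0}(S)$. In coordinates,
\begin{equation}
(Tz)(s)=\pi z(s)-\sum_{t\in\Ch(s)}z(t).
\label{eq:shift}
\end{equation}

\begin{theorem}
\label{Theorem:shift}
The operator $T_{\gamma}$ is injective, and its range has complexity class
$\bPi_{\gamma+2}$ in $c_{0}(S_{\gamma})$.
\end{theorem}

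\begin{proof}
If $z\neq0$, choose $s$ with $z(s)\neq0$ and $\rk(s)$ least. Then
$(Tz)(s)=\pi z(s)\neq0$, so $T$ is injective. Let $B$ and $W_{\alpha}$ be as in
Proposition~\ref{Proposition:Banach}. By that proposition and
Theorem~\ref{Theorem:class}, it suffices to prove the following two statements.

\smallskip
\emph{The set $W_{\alpha}$ is unbounded for $\alpha<\gamma$.} Define
$u_{r}:=\pi^{-1}e_{r}$ and $u_{t}:=\pi^{-1}(u_{s}+e_{t})$ for $t\in\Ch(s)$.
Then $Tu_{s}=e_{s}$ for every $s\in S$. Also $u_{s}-\pi u_{t}\in B$ for
$t\in\Ch(s)$, and hence $u_{s}-\pi^{k}u_{t}\in B$ whenever $t$ extends $s$ by
$k$ entries. We show by induction on $\alpha$ that
\begin{equation*}
\rk(s)\geq\omega\alpha\quad\Longrightarrow\quad u_{s}\in W_{\alpha}.
\end{equation*}
For $\alpha=0$ this holds because $\Vert Tu_{s}\Vert=1$. For $\alpha\geq1$, fix
$\beta<\alpha$ and $k$, and take $t$ as in ($\ast$). Then $u_{t}\in W_{\beta}$,
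so $u_{s}\in B+\pi^{k}W_{\beta}$, as required.

Now let $\alpha<\gamma$. By ($\ast$), for every $k$ the root has an extension
$t$ by $k$ entries with $\rk(t)\geq\omega\alpha$. Then $u_{t}\in W_{\alpha}$
and $u_{t}(r)=\pi^{-k-1}$. Thus $W_{\alpha}$ is unbounded.

\smallskip
\emph{The set $W_{\gamma}$ is bounded.} We show by induction on the ordinal
$\omega\alpha+n$ that
\begin{equation*}
z\in W_{\alpha}\ \text{ and }\ \rk(s)<\omega\alpha+n
\quad\Longrightarrow\quad|z(s)|\leq|\pi|^{-n}.
\end{equation*}
Suppose first that $n=0$. Since $\rk(s)<\omega\alpha$, there are
$\beta<\alpha$ and $k$ with $\rk(s)<\omega\beta+k$. Write $z=b+\pi^{k}w$ with
$b\in B$ and $w\in W_{\beta}$. The inductive hypothesis gives
$|w(s)|\leq|\pi|^{-k}$, and so $|z(s)|\leq1$.

Suppose next that $n\geq1$. Every $t\in\Ch(s)$ has
$\rk(t)<\omega\alpha+(n-1)$, so $|z(t)|\leq|\pi|^{-(n-1)}$. Moreover
$\Vert Tz\Vert\leq1$, since $W_{\alpha}\subseteq B+W_{0}=W_{0}$. By
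\eqref{eq:shift} and the ultrametric inequality,
$|\pi z(s)|\leq|\pi|^{-(n-1)}$. This completes the induction.

Every $s\in S$ has $\rk(s)<\omega\gamma+1$. Taking $\alpha=\gamma$ and $n=1$,
we obtain $W_{\gamma}\subseteq\pi^{-1}B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:main}]
(1) Let $N$ be a non-closed range of an operator between Banach spaces. After
dividing the domain by the kernel and multiplying the operator by a power of
$\pi$, we may assume that the operator is an injective contraction. By
Proposition~\ref{Proposition:Banach} and Theorem~\ref{Theorem:class}, $N$ has
complexity class $\bPi_{\gamma+2}$ for some $1\leq\gamma<\omega_{1}$. Each of
these classes occurs by Theorem~\ref{Theorem:shift}.

(2) By Theorem~\ref{Theorem:class}, a non-closed range has one of the listed
classes. In view of (1), we only have to realize $\bPi_{\lambda}$ for a nonzero
countable limit $\lambda$. Consider the operator
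$\prod_{1\leq\gamma<\lambda}T_{\gamma}$ on the separable Fr\'echet space
$X=\prod_{1\leq\gamma<\lambda}c_{0}(S_{\gamma})$. Its range
$N=\prod_{1\leq\gamma<\lambda}\Ran(T_{\gamma})$ belongs to
$\bPi_{\lambda}(X)$. For $1\leq\xi<\lambda$, the preimage of $N$ under the
inclusion of the $\xi$-th factor is $\Ran(T_{\xi})$, which is not $\bPi_{\xi}$.
Thus $\lambda$ is the least ordinal $\xi$ with $N\in\bPi_{\xi}(X)$. By
Theorem~\ref{Theorem:class}, $N$ has complexity class $\bPi_{\xi}$ for some
$\xi$, and necessarily $\xi=\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDP}
T.~Banakh, T.~Dobrowolski, and A.~Plichko, \emph{Applications of some results
of infinite-dimensional topology to the topological classification of operator
images}, Dissertationes Math. \textbf{387} (2000), 1--81.

\bibitem{FS}
I.~Farah and S.~Solecki, \emph{Borel subgroups of Polish groups}, Adv. Math.
\textbf{199} (2006), 499--541.

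\bibitem{HKL}
G.~Hjorth, A.~S. Kechris, and A.~Louveau, \emph{Borel equivalence relations
induced by actions of the symmetric group}, Ann. Pure Appl. Logic \textbf{92}
(1998), 63--112.

\bibitem{Kec}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in
Mathematics, vol.~156, Springer, New York, 1995.

\bibitem{L-ranges}
M.~Lupini, \emph{The Borel complexity of non-Archimedean operator ranges},
arXiv:2608.08278, 2026.

\bibitem{L-classes}
M.~Lupini, \emph{Complexity classes of Polishable subgroups}, J. Eur. Math.
Soc., DOI 10.4171/JEMS/1605. Corrected and extended version: \emph{Complexity
classes of Polish subgroups}, arXiv:2202.01965, November 2026.

\bibitem{L-torsion}
M.~Lupini, \emph{Projective length, phantom extensions, and the structure of
torsion modules}, arXiv:2102.03477.

\bibitem{L-torsion-free}
M.~Lupini, \emph{The classification problem for extensions of torsion-free
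abelian groups, I}, arXiv:2204.05431.

\bibitem{SR}
J.~Saint Raymond, \emph{Espaces \`a mod\`ele s\'eparable}, Ann. Inst. Fourier
(Grenoble) \textbf{26} (1976), no.~3, 211--256.

\bibitem{Sch}
P.~Schneider, \emph{Nonarchimedean functional analysis}, Springer Monographs in
Mathematics, Springer, Berlin, 2002.

\bibitem{Sol}
S.~Solecki, \emph{Polish group topologies}, Sets and proofs (Leeds, 1997),
London Math. Soc. Lecture Note Ser., vol.~258, Cambridge Univ. Press, 1999,
pp.~339--364.

\bibitem{Vau}
R.~Vaught, \emph{Invariant sets in topology and logic}, Fund. Math. \textbf{82}
(1974), 269--294.

\bibitem{Wal}
E.~A. Walker, \emph{The groups $P_{\beta}$}, Symposia Mathematica, vol.~XIII,
Academic Press, London, 1974, pp.~245--255.

\end{thebibliography}

\end{document}
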